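# The $C_p$-equivariant $K(1)$-local sphere from one element of the Burnside ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huang's computation of the spoke-graded homotopy groups of $L_{KU_{C_p}/p}S_{C_p}$ for odd $p$. In each degree, the operation $\psi^{1+p}-1$ is multiplication by one explicit element of the Burnside ring, up to a unit. Every homotopy group is a kernel or cokernel of this element, so no extension problem arises. The same calculation gives Huang's two other main theorems, on the structure maps and on the Atiyah–Hirzebruch differentials.

## 1. The theorem

Let $p$ be an odd prime, $G=C_p$ and $q=2(p-1)$. Write $v$ for the $p$-adic valuation and $J$ for the $K(1)$-local sphere.

Let $\lambda$ be a faithful complex character of $G$. The sphere $S^\lambda$ has skeleta $S^0\subset S^\sigma\subset S^\lambda$. Here $S^\sigma$, the spoke sphere of [HSW], is a union of $p$ meridians, and is the cofibre of $G_+\to S^0$. For $k\in\mathbb Z$ put
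$$T_{2k}=S^{k\lambda},\qquad T_{2k+1}=S^{k\lambda}\wedge S^\sigma,\qquad \pi_{i,j}X=[\Sigma^{i-j}T_j,X]^G .$$
We abbreviate $\pi_{i,j}=\pi_{i,j}L_{KU_G/p}S_G$.

Let $A=\mathbb Z_p[N]/(N^2-pN)$ be the $p$-complete Burnside ring, and put $h=p-N$. The ring maps $\epsilon,\phi\colon A\to\mathbb Z_p$ with $\epsilon(N)=p$ and $\phi(N)=0$ identify
$$A=\{(x,y)\in\mathbb Z_p^2: x\equiv y \bmod p\},\qquad N=(p,0),\quad h=(0,p).$$
Throughout, $k,m,d$ are integers with $m=k+d$, and
$$\theta=(pm,pd)=mN+dh=pm-kh\in A .$$

**Theorem A.** *For all $k,m\in\mathbb Z$:*

1. *The groups $\pi_{2m+1,2k+1}$ and $\pi_{2m,2k+1}$ are the kernel and cokernel of $pd\colon\mathbb Z_p\to\mathbb Z_p$.*
2. *If $p-1\nmid m$, so are $\pi_{2m,2k}$ and $\pi_{2m-1,2k}$.*
3. *If $p-1\mid m$, then $\pi_{2m,2k}$ and $\pi_{2m-1,2k}$ are the kernel and cokernel of $\theta\colon A\to A$. The kernel is $A$ if $m=d=0$, is $\mathbb Z_pN$ if $m=0\ne d$, is $\mathbb Z_ph$ if $d=0\neq m$, and is zero otherwise. The cokernel is*
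$$A/\theta\cong\begin{cases}\mathbb Z_p/k\ \oplus\ \mathbb Z_p/(p^2md/k)&\text{(i) if } k\ne0 \text{ and } v(k)\le v(m),\\ \mathbb Z_p/pd\ \oplus\ \mathbb Z_p/pm&\text{(ii) otherwise.}\end{cases}$$

Here $\mathbb Z_p/x$ is $\mathbb Z/p^{v(x)}$ if $x\ne0$, and is $\mathbb Z_p$ if $x=0$.

This is [H, Theorem 1], including its full tables. For example, when $m\neq 0,k$, case (i) reads
$$\mathbb Z/p^{v(k)}\oplus\mathbb Z/p^{v(m)+v(k-m)+2-v(k)}.$$
The exceptional rows $k=0$, $m=0$ and $m=k$ of those tables are instances of the same formulas. Theorems B and C below are [H, Theorems 2 and 3].

### Previous work

The only earlier proof of the full statement that I know is Huang's [H]. It treats odd weights using the stable splitting of $BC_p$ and the $K(1)$-local Picard group. It then obtains even weights by attaching a cell, which creates extension problems. Solving them uses James periodicity, González's classification of stunted lens spaces, the attaching maps of those spaces, and a Toda bracket computation. The extensions are transported from a two-cell complex to finite stunted lens spectra, and then to infinite ones.

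Computing with Adams operations on Thom classes goes back to Adams [Ad]. The $J$-groups of suspensions of finite stunted lens spaces were found by Kôno and Tamamura [KT]. The model for our approach is Balderrama's computation at $p=2$ [B1]. He expresses the Adams operations on the Thom class through the transfer element, and identifies the odd weights in $K$-theory with an augmentation ideal. Balderrama, Hou and Zhang compute Adams-invariant classes in spoke-graded $K$-theory [BHZ1], and Adams operations on Bott classes of fixed point free representations [BHZ2]. Integer degrees are treated for more general groups in [CFGMS, Li].

### What is new

The values of the groups and maps are Huang's. The new contributions are the proof and the uniform presentation by $\theta$. For $V=2d+k\lambda$, this element is $\frac p2(\dim V,\dim V^G)$.

The simplification comes from two choices. We treat even weights first, where the Thom isomorphism applies. We also use the Adams summand and the operation $\psi^{1+p}$, which is the identity on $K^0(BG)$ and therefore acts on each Thom module by a single scalar. None of the tools listed above for Huang's proof is needed, and no result of [H] is used.

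## 2. Standard inputs

**Borel spectra.** For a spectrum $Y$ let $bY=F(EG_+,Y)$, with $G$ acting trivially on $Y$. Put $P_j=(T_j)_{hG}$. This is the stunted lens spectrum with one cell in each dimension $\ge j$, and
$$\pi_{i,j}bY=Y^{j-i}(P_j).$$
In particular, $P_{2k}$ is the Thom spectrum of $k\lambda$ over $BG$.

Like [H], we start from the equivalence $L_{KU_G/p}S_G\simeq bJ$ [B2, A.4.12]. We recall the reason. Since $p$ is invertible in $\Phi^GKU_G$, a $G$-spectrum is $KU_G/p$-acyclic exactly when its underlying spectrum is $KU/p$-acyclic. So $S_G\to bJ$ is a $KU_G/p$-equivalence. Also $bJ$ is local, because $[X,bJ]^G=[X_{hG},J]=0$ for acyclic $X$.

The cofibre sequences $G_+\wedge S^j\to T_j\to T_{j+1}$ give long exact sequences
$$\cdots\to\pi_{i+1,j+1}bY\xrightarrow{a}\pi_{i,j}bY\xrightarrow{c}\pi_iY\xrightarrow{\delta}\pi_{i,j+1}bY\xrightarrow{a}\cdots.\tag{1}$$
The map $a$ is called $a_\sigma$ in [H]. For even $j$, the map $c$ is the restriction. For even $j+1$, the map $\delta$ is the transfer, since $S^\lambda\to S^\lambda/S^\sigma$ is the Pontryagin–Thom collapse of a free orbit.

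**$K$-theory.** Let $K=KU^\wedge_p$, with Bott class $\beta\in\pi_2K$. It has multiplicative Adams operations $\psi^g$ for $g\in\mathbb Z_p^\times$. They satisfy $\psi^g\beta=g\beta$, and $\psi^g\ell=\ell^g$ for line bundles $\ell$. Put $\psi=\psi^{1+p}$, and let $\mu\subset\mathbb Z_p^\times$ be the group of $(p-1)$st roots of unity.

Averaging over $\mu$ splits off the Adams summand $L$, with $L^*(X)=K^*(X)^\mu$. Thus $\pi_*L=\mathbb Z_p[\beta^{\pm(p-1)}]$. We use three classical facts.

**(K1)** There is a fibre sequence $J\to L\xrightarrow{\psi-1}L$. This is the usual sequence $J\to K\xrightarrow{\psi^g-1}K$ [Bo, HMS] for $g=\omega(1+p)$, where $\omega$ generates $\mu$. On the other summands of $K$, the map $\psi^g-1$ is an equivalence.

In particular, if $p-1\mid m$, then $\pi_{2m}J$ and $\pi_{2m-1}J$ are the kernel and cokernel of $pm$ on $\pi_{2m}L=\mathbb Z_p$. All other $\pi_iJ$ vanish.

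**(K2)** $K^1(BG)=0$ and $K^0(BG)=R:=\mathbb Z_p[t]/(t^p-1)$, where $t$ is the line bundle of $\lambda$ [At]. Restriction is the augmentation $\epsilon\colon t\mapsto1$. The transfer of $1$ is the regular representation $N=1+t+\dots+t^{p-1}$. Thus $A\subset R$, and $Nr=\epsilon(r)N$ for all $r\in R$.

**(K3)** There is a Thom class $U\in K^0(P_2)$ with $\psi U=(1+t+\dots+t^p)U$. Indeed, the Thom class of the universal line bundle $\ell$ is $\ell-1\in\widetilde K^0(\mathbb{CP}^\infty)$, and $\psi(\ell-1)=\ell^{p+1}-1$.

## 3. Proof of Theorem A

Fix $d$ and put $M_j=L^{-2d}(P_j)=\pi_{j+2d,j}bL$.

**Step 1: eigenspaces of $R$.** Let
$$R_m=\{r\in R:\psi^\omega r=\omega^{-m}r\text{ for all }\omega\in\mu\}.$$
The group $\mu$ fixes $1$ and permutes $t,\dots,t^{p-1}$ simply transitively. Hence $R_m=A$ if $p-1\mid m$, and $R_m\cong\mathbb Z_p$ otherwise. In the second case $\epsilon(R_m)=0$, because $\epsilon$ is $\mu$-invariant. So $N$ acts on $R_m$ as zero in that case.

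**Step 2: even weights.** Since $t^{1+p}=t$, the operation $\psi$ is $R$-linear. By (K3), it acts on all of $K^2(P_2)=R\,\beta^{-1}U$ as multiplication by $(1+N)/(1+p)$.

Let $u$ be the $\mu$-average of $\beta^{-1}U$. It restricts to $1$ on the bottom cell, so it is a $\mu$-invariant Thom class. For every $k\in\mathbb Z$, the Thom isomorphism gives $K^*(P_{2k})=R[\beta^{\pm1}]u^k$. Taking $\mu$-invariants shows that $L^*(P_{2k})$ is concentrated in even degrees, and that
$$M_{2k}=R_m\,\beta^mu^k .$$
On this module, $\psi$ is multiplication by
$$(1+p)^{m-k}(1+N)^k=\big((1+p)^m,(1+p)^d\big)\in A .$$

For $s\in\mathbb Z$, the binomial series gives $(1+p)^s-1=ps\,w_s$, where
$$w_s=\sum_{r\ge1}\binom{s-1}{r-1}\frac{p^{r-1}}r .$$
Since $p$ is odd, $w_s\equiv1 \pmod p$. So $(w_m,w_d)$ is a unit of $A$, and
$$\psi-1=(w_m,w_d)\,\theta\quad\text{on }M_{2k}.\tag{2}$$
Hence $\psi-1$ and $\theta$ have the same kernel and image on every $A$-submodule of $M_{2k}$.

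**Step 3: odd weights.** The restriction $M_{2k}\to\pi_{2m}L$ is $\epsilon$, and it is onto by Step 1. So (1) shows that $L^*(P_{2k+1})$ is also concentrated in even degrees, and that $a$ identifies
$$M_{2k+1}=\ker(\epsilon|_{R_m})=\begin{cases}\mathbb Z_ph&\text{if }p-1\mid m,\\ R_m&\text{otherwise.}\end{cases}\tag{3}$$
In both cases this is an $A$-submodule isomorphic to $\mathbb Z_p$ and killed by $N$. Thus $\theta=pd+kN$ acts on it as $pd$.

**Step 4: kernels and cokernels.** Since every $L^*(P_j)$ is even, (K1) gives natural exact sequences
$$0\to\pi_{j+2d,j}\to M_j\xrightarrow{\psi-1}M_j\to\pi_{j+2d-1,j}\to0 .\tag{4}$$
With (2) and (3), this identifies all the groups as the stated kernels and cokernels. The kernel of $\theta=(pm,pd)$ on $A$ is read off coordinatewise.

For the cokernel, note that $A$ has basis $1,h$. So $\theta A$ is spanned by $\theta=pm-kh$ and $\theta h=pdh$.

In case (i), put $z=\theta/k=pm/k-h$. Then $(z,1)$ is a basis of $A$, and $\theta A$ is spanned by $kz$ and $p^2md/k-pdz$. As $k$ divides $d=m-k$ in $\mathbb Z_p$, it is also spanned by $kz$ and $p^2md/k$.

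In case (ii), either $k=0$ or $v(k)>v(m)$. Put $z=1-\frac{k}{pm}h$, read as $z=1$ if $k=0$. Then $(h,z)$ is a basis of $A$, and $\theta A$ is spanned by $pdh$ and $pmz$. $\qquad\blacksquare$

## 4. The structure maps

By (4), each $\pi_{i,j}$ is a subgroup or a quotient of some $M_j$. The maps $a$, and the restrictions and transfers in even weight, are induced by the corresponding maps for $bL$.

**Theorem B.** *Generators can be chosen so that the following hold.*

1. *If $p-1\nmid m$, both maps $M_{2k+1}\xrightarrow aM_{2k}\xrightarrow aM_{2k-1}$ are the identity of $\mathbb Z_p$, and restriction and transfer in weight $2k$ vanish.*
2. *If $p-1\mid m$, these two maps are $\mathbb Z_p\xrightarrow{h}A\xrightarrow{\phi}\mathbb Z_p$. In weight $2k$, restriction is induced by $\epsilon\colon A\to\mathbb Z_p$, and transfer by $N\colon\mathbb Z_p\to A$.*
3. *In odd weight, the underlying group is $(\pi_iJ)^p/\mathrm{diagonal}$, with $G$ permuting the factors cyclically.*
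   - *The transfer vanishes except in bidegrees $(0,2k+1)$ with $k\ne0$. There it is $(x_s)\mapsto k\sum x_s\in\mathbb Z_p/pk$, up to a unit.*
   - *The restriction vanishes except in bidegrees $(rq-1,rq-1)$ with $r\neq0$. There it sends $1\in\mathbb Z_p$ to $(0,\alpha,2\alpha,\dots,(p-1)\alpha)$, where $\alpha$ has order $p$.*

   *In both exceptional cases the image has order $p$.*

*Proof.* **Parts 1 and 2.** Step 3 gives the restriction and the map $M_{2k+1}\to M_{2k}$. If $p-1\nmid m$, then $\pi_{2m}L=0$. If $p-1\mid m$, Frobenius reciprocity gives $\operatorname{tr}(\beta^m)=N\beta^mu^k$.

By (1), the map $a$ identifies $M_{2k-1}$ with the cokernel of the transfer. So $a\colon M_{2k}\to M_{2k-1}$ is an isomorphism in the first case. In the second it is the projection $A\to A/N$, which is $\phi$.

Each $M_{2k+1}$ has now been identified with $\mathbb Z_p$ twice: as a submodule of $M_{2k}$ and as a quotient of $M_{2k+2}$. The two identifications differ by a unit. To make them agree, rescale each $M_{2k}$, together with its underlying group, by an element of $\mathbb Z_p^\times$, working outward from $k=0$.

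**Part 3.** Let $j$ be odd. The maps $\pi_iJ\xrightarrow\delta\pi_{i,j}\xrightarrow c\pi_iJ$ come from maps of $G$-spectra, so they extend to maps of Mackey functors. At the underlying level they are
$$(\pi_iJ)^p\xrightarrow{\delta^e}\pi^e_{i,j}\xrightarrow{c^e}(\pi_iJ)^p .$$
Nonequivariantly, $T_s$ is a wedge of $s$-spheres, so each $T_s\to T_{s+1}$ is null. Hence $c^e$ is injective, and $\delta^e$ is onto with kernel the diagonal.

On the two outer Mackey functors, transfer is the sum and restriction is the diagonal. Therefore
$$\operatorname{tr}\circ\,\delta^e=\delta\circ\mathrm{sum},\qquad c^e\circ\operatorname{res}=\mathrm{diagonal}\circ c .$$
By (1), this reduces the question to even weights:
$$\operatorname{im}\operatorname{tr}=\operatorname{im}\delta\cong\operatorname{coker}(\operatorname{res}\colon\pi_{i,j-1}\to\pi_iJ),$$
$$\operatorname{im}\operatorname{res}\cong\operatorname{im}c=\ker(\operatorname{tr}\colon\pi_iJ\to\pi_{i,j+1}).$$

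The restriction $\epsilon\colon A/\theta\to\mathbb Z_p/pm$ is always onto. The restriction $\pi_{0,2k}\to\pi_0J$ is onto if $k=0$. If $k\neq0$, its image is $\epsilon(\mathbb Z_pN)=p\mathbb Z_p$. So $\delta$ vanishes unless $i=0$ and $j=2k+1$ with $k\ne0$. In that case $\delta(1)\in\mathbb Z_p/pk$ has order $p$. This proves the claim about the transfer.

The transfer $\pi_0J\to\pi_{0,2k}$, given by $1\mapsto N$, is injective. For $N\colon\mathbb Z_p/pm\to A/\theta$, note that $\theta A$ is spanned by $mN+dh$ and $pmN$. So $\theta A\cap\mathbb Z_pN$ is spanned by $pmN$ if $d\ne0$, and by $mN$ if $d=0$. The kernel is therefore zero unless $k=m\ne0$, when it has order $p$. This is the case $i=j=2m-1=rq-1$ with $r\ne0$.

Finally, restriction lands in the $G$-invariants. A tuple is invariant modulo the diagonal exactly when its cyclically consecutive differences all equal one element $\alpha$, and then $p\alpha=0$. This gives the stated formula. $\qquad\blacksquare$

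For comparison with the tables of [H, §5], here is part 2 in the bases of Step 4. The columns $h$ and $N$ list coordinates, and the columns $\phi$ and $\epsilon$ list values on the basis. Read $d/m=1$ if $k=0$.

| Case | Basis | Incoming $a$: $h$ | Outgoing $a$: $\phi$ | Restriction: $\epsilon$ | Transfer: $N$ |
|---|---|---|---|---|---|
| (i) | $(z,1)$ | $(-1,\ pm/k)$ | $(pd/k,\ 1)$ | $(pm/k,\ 1)$ | $(1,\ -pd/k)$ |
| (ii) | $(h,z)$ | $(1,\ 0)$ | $(p,\ d/m)$ | $(0,\ 1)$ | $(-d/m,\ p)$ |

## 5. The Atiyah–Hirzebruch differentials

Fix $n\in\mathbb Z$ and consider the Atiyah–Hirzebruch spectral sequence for $J^*(P_{2n+1})$. Its $E_1$-page consists of classes $x[s]$ with $x\in\pi_iJ$ and $s\ge2n+1$. Such a class has stem $i-s$ and filtration $s$. The differential $\partial_r$ lowers the stem by $1$ and raises the filtration by $r$.

Let $\bar\alpha_l$ generate $\pi_{lq-1}J$. For $l\ne0$, let $\alpha_l\in\pi_{lq-1}J$ have order $p$. The cellular coboundary $\partial_1$ is multiplication by $p$ from odd to even cells, and zero from even to odd cells. So $E_2$ has the $\mathbb F_p$-basis
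$$1[2k],\qquad \alpha_l[2k-1]\ \ (l\ne0),\qquad\bar\alpha_l[2k]\ \ (l\in\mathbb Z),\qquad\text{where } k>n .$$
We write $\doteq$ for equality up to a unit. As Huang notes, the following pattern essentially appears in [R, §1.5].

**Theorem C.** *For $d\neq0$ put $f=v(d)+1$. Every basis class in stem $2d$ supports a nonzero differential:*
$$\partial_{fq}\big(1[2k]\big)\doteq\bar\alpha_f[2k+fq],\qquad \partial_{fq+1}\big(\alpha_l[2k-1]\big)\doteq\bar\alpha_{l+f}[2k+fq].$$
*There are no other differentials after $\partial_1$. The survivors are all classes in stems $0$ and $-1$, and the $v(d)+1$ classes of lowest filtration in each stem $2d-1$ with $d\ne0$.*

*Proof.* The sequences (1) for $Y=J$ and $j\ge 2n+1$ form the exact couple of this spectral sequence. So if $\delta x=a^{r-1}\xi$, then $x[s]$ supports no differential shorter than $\partial_r$, and $\partial_r(x[s])=c(\xi)[s+r]$.

Fix any $d\in\mathbb Z$ and put $D_j=\pi_{j+2d-1,j}$. Call $k$ *special* if $m=k+d$ equals $l(p-1)$ for some $l$. Each special $k>n$ contributes two basis classes:

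- $y_k=\bar\alpha_l[2k]$, in stem $2d-1$;
- $x_k=\alpha_l[2k-1]$ if $m\ne0$, or $x_k=1[2k]$ if $m=0$, in stem $2d$.

These exhaust the two stems. The class $y_k$ is, up to a unit, the restriction of $1\in D_{2k}=A/\theta$. So it is a permanent cycle.

If $m\neq0$, we may take $\alpha_l=m\in\mathbb Z_p/pm$. The relation $\theta=0$ then gives
$$\delta x_k=mN=-dh=a(-d),\qquad\text{with } -d\in D_{2k+1}=\mathbb Z_p/pd .$$
If $m=0$, the proof of Theorem B(3) gives $\delta x_k\doteq d\in D_{2k+1}$. In particular, when $d=0$ every $x_k$ is a permanent cycle.

Now let $d\ne0$ and put $k'=k+f(p-1)$. By Theorem B, the map $a^2\colon D_{2\kappa+1}\to D_{2\kappa-1}$ is $p$ for special $\kappa$, and is the identity otherwise. Exactly $v(d)$ special indices lie strictly between $k$ and $k'$. So a power of $a$ carries $1\in D_{2k'}$ to $p^{v(d)}\doteq d\in D_{2k+1}$. It follows that $x_k$ supports no differential landing in filtration below $2k'$, and that $\partial_rx_k\doteq y_{k'}$ for the stated $r$.

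This differential is nonzero. A shorter differential hitting $y_{k'}$ would start on some $x_\kappa$ with $\kappa>k$. But $x_\kappa$ supports no differential landing below filtration $2\kappa+fq>2k'$.

Thus every $x_k$ dies, and the classes $y_k$ that are not hit are exactly the lowest $f$. $\qquad\blacksquare$
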